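\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{{$\square$}}
\def\vep{\varepsilon}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathcal B}}
\def\bw#1{BW_{2^{#1}}}
\def\refp#1{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Permutation bases and the midwest cousins\\[2mm]
of Barnes-Wall lattices}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
From a Barnes-Wall lattice of rank $2^d$ and a suitable involution of defect
$k<\frac d2$, Griess constructed two cousin lattices, of ranks
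$2^{d-1}\pm 2^{d-k-1}$. They are unimodular when $d$ is odd, are even when
$d-2k\ge 2$, and have minimum norm $2^{\lfloor\frac d2\rfloor-1}$. We give a
short proof of this theorem. The involution permutes a basis of the
Barnes-Wall lattice over the Gaussian integers, and each property of the
cousins can be read from that basis.
\end{abstract}

\tableofcontents

\section{Introduction}

All our lattices are rational and positive definite, and the norm of a vector
$x$ is $(x,x)$.

Suppose that a lattice has commuting isometries $t$ and $f$ with $t^2=1$ and
$f^2=-1$. Griess \cite{mw} uses $f$ to enlarge the two eigenlattices of $t$,
and calls the results {\it midwest cousins} \refp{mc}. His main theorem
concerns the Barnes-Wall lattice $L=\bw d$, with $t$ of positive trace and
defect $k$. For odd $d$, the two cousins are unimodular, of ranks
$2^{d-1}\pm2^{d-k-1}$ and minimum norm $2^{\lfloor\frac d2\rfloor-1}$, and they
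are even unless $d=2k+1$; see the abstract, (3.5) and (3.9) of \cite{mw}.

In \cite{mw}, unimodularity comes from the discriminant groups of the
eigenlattices, and these come from the Jordan form of $t$ on $L/2L$. The
Jordan form is found by an induction which uses the 2/4 generation property
of \cite{bwy}, Singer cycles in orthogonal groups and character estimates.
Parity and minimum norm are treated by separate arguments.

We replace these steps by one observation. Over $\ZZ[i]$, the lattice $L$ is a
tensor power of a rank 2 lattice $M$, and $t$ is a tensor product of copies of
$diag(1,1,1,-1)$ with an identity map. This $4\times4$ matrix permutes a basis
of $M\otimes M$ \refp{four}. Hence $t$ permutes a basis of $L$. Bases for the
cousins are obtained on replacing each transposed pair $y,yt$ by
$(y\pm yt)/(1+i)$, a substitution of determinant $i$. The theorem
\refp{main} follows, for both signs and all $d>2k$ at once. This includes the
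minimum norm of the larger cousin when $d-2k<3$, a case outside the hypothesis
of \cite[(3.9)]{mw}. The Jordan form becomes a corollary \refp{jno}.

The description of $L$ over $\ZZ[i]$ is well known \cite{forney,mn}. It is
compared with the real description in \cite{chhy}, and there is a version over
$\ZZ[\sqrt2]$ due to Nebe, Rains and Sloane \cite{nrs}. We include a proof
\refp{tensor}. The device of examining an isometry on one or two tensor
factors is used in \cite{nrs,ks}. The integrality calculation in
\refp{general} and the lower bound for the minimum norm are Griess's. So is
the normal form for $(t,f)$ \cite{ibw1,mw}, which is the starting point of
\cite{mw} and which we prove in the appendix. We have not seen the permuted
basis, or its use for the cousins, in the literature.

\subsection{Conventions and notations}

Isometries act on the right and scalars on the left. A {\it fourvolution} is
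an isometry $f$ with $f^2=-1$. It makes a lattice $L$ into a $\ZZ[i]$-module,
by $ix:=xf$. Multiplication by $1+i$ or $i-1$ then doubles inner products. A
$\QQ(i)$-linear automorphism of $\QQ\otimes L$ with determinant $\Delta$ has
determinant $|\Delta|^2$ over $\QQ$, so it takes $L$ to a lattice of
determinant $|\Delta|^4\det(L)$.

The proof of \refp{main} quotes only the classical facts stated in \refp{bw}
and \refp{classical}.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Notation & Meaning & See\\
\hline\hline
$\delta,\ n,\ \pi$ & $\lfloor\frac d2\rfloor,\ \ d-1,\ \ 1+i$ & \\
\hline
$\det(L),\ \mu(L)$ & Gram determinant, minimum norm & \\
\hline
$O(L)$ & isometry group & \\
\hline
$G,\ R$ & Bolt-Room-Wall group, lower group & \refp{bw}\\
\hline
$h,\ M,\ s$ & hermitian form, rank 2 lattice, $diag(1,1,1,-1)$ & \refp{gauss}\\
\hline
$\BB$ & the permuted basis & \refp{perm}\\
\hline
$L^\vep(t),\ N^\vep$ & eigenlattice, cousin ($\vep=\pm$) & \refp{mc}\\
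\hline
\end{tabular}
\end{center}

\section{Involutions on Barnes-Wall lattices over $\ZZ[i]$}

\begin{nota}\label{bw}
Let $d\ge2$ and $\Omega:=\FF_2^d$, with coordinates $z_1,\dots,z_d$. Let $V$ be
the rational space with an orthogonal basis $v_\omega$, $\omega\in\Omega$, of
vectors of norm $2^\delta$. Put $v_A:=\sum_{\omega\in A}v_\omega$. The
{\it Barnes-Wall lattice} $L=\bw d$ is spanned by the vectors $2^{-m}v_A$, for
all $m\ge0$ and all affine $2m$-spaces $A\subseteq\Omega$.

For a function $q:\Omega\to\FF_2$ and for $c\in\Omega$, define isometries
$\vep_q:v_\omega\mapsto(-1)^{q(\omega)}v_\omega$ and
$\tau_c:v_\omega\mapsto v_{\omega+c}$. The maps $\vep_\lambda\tau_c$ with
$\lambda$ affine are called {\it lower}. They form an extraspecial subgroup
$R\cong2^{1+2d}_+$ of $O(L)$. Its normalizer in $O(L)$ is the
{\it Bolt-Room-Wall group} $G=BRW^+(2^d)$, which contains the group $AGL(d,2)$
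of coordinate permutations. Squaring in $R$ gives a nondegenerate quadratic
form of plus type on $W:=R/\{\pm1\}$. An involution $t\in G$ has
{\it defect} $k$ if $\dim W(t-1)=2k$.

The following facts are classical \cite{bw,bwy,nrs}.

(i) $L$ is integral and $\mu(L)=2^\delta$. Its determinant is 1 for odd $d$
and $2^{2^{d-1}}$ for even $d$.

(ii) $G$ induces $\Omega^+(2d,2)$ on $W$.
\end{nota}

\begin{de}\label{standard}
For $1\le k<\frac d2$, the {\it standard pair} of defect $k$ is
$$t:=\vep_{z_1z_2+z_3z_4+\cdots+z_{2k-1}z_{2k}},\qquad
f:=\vep_{z_d}\tau_{(0,\dots,0,1)}.$$
Any involution of positive trace in $G$, together with any lower fourvolution
which commutes with it, is conjugate to a standard pair \refp{normalform}. For
the rest of this section, $t$ and $f$ are as displayed.
\end{de}

\subsection{The lattice as a tensor power}

\begin{nota}\label{gauss}
We view $V$ as a $\QQ(i)$-space by means of $f$. For $\omega\in\FF_2^n$, put
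$e_\omega:=v_{(\omega,0)}$, so that $ie_\omega=v_{(\omega,1)}$. If $h$ is the
hermitian form for which the $e_\omega$ are an orthonormal basis, then
$$(x,y)=2^\delta\,{\rm Re}\,h(x,y).$$
Identify $V$ with $(\QQ(i)^2)^{\otimes n}$ by
$e_\omega=e_{\omega_1}\otimes\cdots\otimes e_{\omega_n}$. Then $h$ is the
product of the standard hermitian forms on the factors, which we also call
$h$, and
$$t=s^{\otimes k}\otimes1,$$
where $s:=diag(1,1,1,-1)$ acts on $\QQ(i)^2\otimes\QQ(i)^2$, with its basis
$e_{00},e_{01},e_{10},e_{11}$. Let $M\subset\QQ(i)^2$ be the $\ZZ[i]$-span of
$e_0$ and $u:=(e_0+e_1)/\pi$. Tensor powers of $M$ are taken over $\ZZ[i]$.
\end{nota}

\begin{lem}\label{tensor}
$L=M^{\otimes n}$.
\end{lem}
\pf
Let $U$ be an affine $j$-space in $\FF_2^n$. Since $\pi^2=2i$, the vector
$\pi^{-j}\sum_{\omega\in U}e_\omega$ is a unit multiple of
$2^{-m}v_{U\times\{0\}}$ if $j=2m$, and of $2^{-m}v_{U\times\FF_2}$ if $j=2m-1$.
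So it lies in $L$. Every member of $\{e_0,u\}^{\otimes n}$ has this form,
whence $M^{\otimes n}\le L$.

The $\ZZ[i]$-span of the $e_\omega$ has determinant $2^{\delta2^{n+1}}$. It is
mapped onto $M^{\otimes n}$ by the $n$-th tensor power of a $2\times2$ matrix
of determinant $\pi^{-1}$, and this power has determinant $\pi^{-n2^{n-1}}$.
Thus $\det(M^{\otimes n})=2^{(2\delta-n)2^n}$, which equals $\det(L)$ by
\refp{bw}(i).
\eop

\subsection{A basis permuted by the involution}

\begin{lem}\label{four}
The vectors
$$a:=\tfrac1\pi(1,1,0,0),\qquad a':=\tfrac1\pi(1,0,1,0),$$
$$b:=\tfrac12(1,1,1,1),\qquad b':=\tfrac12(1,1,1,-1)$$
form a $\ZZ[i]$-basis of $M\otimes M$. The map $s$ fixes $a$ and $a'$ and
interchanges $b$ and $b'$. Also,
\begin{equation}\tag{$*$}
e_{00}=\pi(a+a')-(b+b'),\qquad e_{11}=b-b'.
\end{equation}
\end{lem}
\pf
The action of $s$ and the equations $(*)$ are visible in coordinates. The
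vectors $e_{00}$, $a=e_0\otimes u$, $a'=u\otimes e_0$ and $b=i\,u\otimes u$ form
a basis, and the first equation allows us to exchange $e_{00}$ for $b'$.
\eop

\begin{prop}\label{perm}
Let $\BB:=\{a,a',b,b'\}^{\otimes k}\otimes\{e_0,u\}^{\otimes(n-2k)}$.

(i) $\BB$ is a $\ZZ[i]$-basis of $L$. It is permuted by $t$, which fixes
exactly $2^{n-k}$ of its $2^n$ members.

(ii) If $y\in\BB$ has $j$ factors from $\{b,b'\}$, then $(y,y)=2^\delta$ and
$(y,yt)=2^{\delta-j}$.
\end{prop}
\pf
(i) Use \refp{tensor} and \refp{four}. The fixed members are those with $j=0$,
and there are $2^k2^{n-2k}$ of them.

(ii) Each of $a,a',b,b',e_0,u$ has hermitian norm 1, and $h(b,b')=\frac12$.
\eop

\section{The cousin lattices}

\begin{de}[\cite{mw}]\label{mc}
Let $L$ be any integral lattice, $t\in O(L)$ an involution and $f\in O(L)$ a
fourvolution with $tf=ft$. For $\vep=\pm$, put
$L^\vep(t):=\{x\in L\mid xt=\vep x\}$ and $P^\vep:=\frac12(1+\vep t)$. The
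{\it midwest cousins} of $L$ are
$$N^\vep=MC(L,t,f,\vep):=L^\vep(t)+LP^\vep(f-1).$$
For $w\in L$, we write $w^\vep:=(w+\vep wt)/\pi$. Since
$\frac12(i-1)=-1/\pi$, we have
$$N^\vep=L^\vep(t)+\{w^\vep\mid w\in L\}.$$
\end{de}

\subsection{Cousins of a lattice with a permuted basis}

\begin{lem}\label{general}
In the situation of \refp{mc}, suppose that $t$ permutes a $\ZZ[i]$-basis of
$L$. Let $X$ be the set of fixed basis vectors, and let $Y$ consist of one
vector from each transposed pair.

(i) $X\cup\{y^+\mid y\in Y\}$ is a $\ZZ[i]$-basis of $N^+$, and
$\{y^-\mid y\in Y\}$ is a $\ZZ[i]$-basis of $N^-$.

(ii) $N^\vep$ is integral, and $(y^\vep,y^\vep)=(y,y)+\vep(y,yt)$ for $y\in Y$.

(iii) $\det(N^+)\det(N^-)=\det(L)$.
\end{lem}
\pf
(i) The listed vectors are independent. Over $\ZZ[i]$, the eigenlattice
$L^\vep(t)$ is spanned by the $\pi y^\vep$, together with $X$ if $\vep=+$. The
module $\{w^\vep\mid w\in L\}$ is spanned by the $y^\vep$ and the $x^\vep$,
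$x\in X$. Finally, $x^+=(1-i)x$ and $x^-=0$.

(ii) For $w,y\in L$ and $x\in L^\vep(t)$, the numbers
$$(w^\vep,y^\vep)=\tfrac12(w+\vep wt,\,y+\vep yt)=(w,y)+\vep(w,yt)$$
and $(w^\vep,x)=(2w/\pi,x)=((1-i)w,x)$ are integers.

(iii) By (i), the $\QQ(i)$-linear map which fixes $X$ and sends $y,yt$ to
$y^+,y^-$ takes $L$ onto $N^+\perp N^-$. On each pair its matrix is
$$\frac1\pi\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$
whose determinant $-2/\pi^2=i$ has absolute value 1.
\eop

\subsection{Unimodularity, parity and minimum norm}

The lattices in the next theorem are the {\it first cousins} $MC_1(d,k,\vep)$
of \cite{mw}. The standard pairs show that every $k$ with $1\le k<\frac d2$
occurs.

\begin{thm}\label{main}
Let $L=\bw d$. Let $t\in G$ be an involution of positive trace and defect $k$,
and let $f$ be a lower fourvolution which commutes with $t$. Then
$1\le k<\frac d2$, and the following hold for $\vep=\pm$.

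(i) $N^\vep$ is an integral lattice of rank $2^{d-1}+\vep2^{d-k-1}$.

(ii) If $d$ is odd, $N^\vep$ is unimodular.

(iii) $N^\vep$ is even if and only if $d-2k\ge2$.

(iv) $\mu(N^\vep)=2^{\lfloor\frac d2\rfloor-1}$. A vector $x\in N^\vep$ is
minimal if and only if $x(f-1)$ is a minimal vector of $L$. No minimal vector
of $N^\vep$ lies in $L^\vep(t)$.
\end{thm}
\pf
By \refp{normalform}, we may take $(t,f)$ to be standard. We apply
\refp{general} to the basis $\BB$ of \refp{perm}.

(i) Integrality is \refp{general}(ii). We have $|X|=2^{n-k}$ and
$2|Y|=2^n-2^{n-k}$. The ranks of $N^+$ and $N^-$ over $\ZZ$ are $2|X|+2|Y|$
and $2|Y|$.

(ii) The positive integers $\det(N^+)$ and $\det(N^-)$ have product
$\det(L)=1$.

(iii) The lattice $N^\vep$ is integral and multiplication by $i$ preserves
norms. So $N^\vep$ is even if and only if the members of its $\ZZ[i]$-basis
have even norms. The vectors in $X$ have even norm $2^\delta$. The $y^\vep$
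have norms $2^\delta+\vep2^{\delta-j}$, where each of $j=1,\dots,k$ occurs.
These are all even just when $k<\delta$, that is, when $d-2k\ge2$.

(iv) The map $f-1=i\pi$ takes $N^\vep$ into $L$ and doubles norms, so
$\mu(N^\vep)\ge2^{\delta-1}$. Put
$w:=a^{\otimes(k-1)}\otimes e_0^{\otimes(n-2k)}$ and $y:=b\otimes w\in\BB$. Then
$yt=b'\otimes w$, while $a\otimes w$ and $a'\otimes w$ are in $X$. By $(*)$,
$$\tfrac1\pi\,e_{00}\otimes w=a\otimes w+a'\otimes w-y^+\in N^+,\qquad
\tfrac1\pi\,e_{11}\otimes w=y^-\in N^-.$$
Both vectors have norm $2^{\delta-1}$. The last two assertions follow since
$\mu(L)=2^\delta$.
\eop

\begin{ex}
Let $k=1$. The vectors $a,a',(b+b')/\pi$ have the same $\ZZ[i]$-span as
$e_{00}/\pi,e_{01}/\pi,e_{10}/\pi$, and $(b-b')/\pi=e_{11}/\pi$. Tensoring with
$M^{\otimes(n-2)}$ gives $N^+\cong\bw{d-2}\perp\bw{d-2}\perp\bw{d-2}$ and
$N^-\cong\bw{d-2}$, where $BW_2$ means $\ZZ^2$. This recovers
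\cite[(7.1), (7.2)]{mw}.
\end{ex}

\section{Application to Jordan numbers}

This section is not needed for \refp{main}. The {\it Jordan number} $JNo(t)$
of an involution $t$ on a lattice $L$ is the rank of $t-1$ on $L/2L$. We
recover the formula on which the proof in \cite{mw} rests, including the case
$d=2k$, for which Singer cycles are used there.

\begin{coro}\label{jno}
If the involution $t\in G$ has nonzero trace and defect $k$, then
$JNo(t)=2^{d-1}-2^{d-k-1}$.
\end{coro}
\pf
The case $t=-1$ is trivial and $JNo(t)=JNo(-t)$, so assume that the trace is
positive. As $A$ runs over affine subspaces of $\Omega$ of all dimensions $j$,
the vectors $2^{-\lfloor j/2\rfloor}v_A$ span $L$. The vectors
$2^{-\lceil j/2\rceil}v_A$ span the companion Barnes-Wall lattice $L'$, which
is also $G$-invariant \cite[Section 5]{nrs}. By the proof of \refp{tensor}, we
may identify $\bw{d+1}$, up to scale, with
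$\sum_A\ZZ[i]\pi^{-j}v_A\subset\QQ(i)\otimes V$. This equals $L\oplus\pi L'$,
because
$$\ZZ[i]\pi^{-j}=2^{-\lfloor j/2\rfloor}\ZZ\oplus2^{-\lceil j/2\rceil}\pi\ZZ.$$
Its lower group is generated by $R$, $i$ and complex conjugation. So the
$\QQ(i)$-linear extension $\hat t$ of $t$ lies in $BRW^+(2^{d+1})$, has
positive trace and defect $k$, and commutes with $i$.

By \refp{normalform} and \refp{perm}, $\hat t$ permutes a $\ZZ$-basis of
$L\oplus\pi L'$, with $2^d-2^{d-k}$ transpositions. This number is the rank of
$\hat t-1$, both over $\QQ$ and modulo 2. Each of the two summands accounts
for half the rank over $\QQ$, and reduction modulo 2 cannot increase a rank.
So each accounts for half the rank modulo 2.
\eop

\begin{rem}
In \cite[(2.15)]{mw}, this formula is stated for all split involutions of
positive defect, a class which contains diagonal involutions of trace 0. Only
the case of nonzero trace is needed there for the cousins, and that hypothesis
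cannot be dropped. Take $d=3$, so that $L\cong E_8$, and
$t=\vep_{z_1z_2+z_3}$, of defect 1. Then
$x(1-t)=\sum_{\omega\in S}(x,v_\omega)v_\omega$, where
$S=\{001,011,101,110\}$. As $S$ is not an affine plane, these four roots
$v_\omega$ are independent modulo $2L$. Since $L$ is unimodular, $JNo(t)$ is 4,
not 2.
\end{rem}

\section{Appendix: Reduction to a standard pair}

The normal form below is taken as known in \cite{mw}, on the basis of the
classification of involutions in \cite{ibw1}. For completeness, we derive it
from two textbook results.

\begin{rem}\label{classical}
(i) The group $\Omega^+(2d,2)$ has two orbits on maximal totally singular
subspaces. A totally singular subspace which is not maximal lies in members of
both orbits \cite[Chapter 11]{taylor}.

(ii) (Dickson.) An affine change of variables takes any polynomial function of
degree at most 2 over $\FF_2$ to one of $q_k$, $q_k+1$, $q_k+z_{2k+1}$, where
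$q_k:=z_1z_2+\cdots+z_{2k-1}z_{2k}$ and $k\ge0$ \cite[Chapter 15]{ms}.
\end{rem}

\begin{lem}\label{normalform}
Let $t\in G$ be an involution of positive trace and $f\in R$ a fourvolution
which commutes with $t$. Then the defect $k$ of $t$ satisfies
$1\le k<\frac d2$, and $(t,f)$ is conjugate in $G$ to the standard pair of
defect $k$.
\end{lem}
\pf
No $r\in R$ satisfies $r^t=-r$, for then $t^r=-t$ and $t$ would have trace 0.
So $t$ centralizes every element of $R$ whose image in $W$ it fixes. For
$r\in R$, the element $g:=r^{-1}r^t$ satisfies $g^t=g^{-1}=\pm g$, whence
$g^2=1$. Thus $E:=W(t-1)$ is totally singular. The fixed space of $t$ on $W$
is $E^\perp$. It contains the image of $f$, which is nonsingular, so $E$ is not
maximal.

Let $D$ be the group of all $\vep_\lambda$ with $\lambda$ affine. Its image
$\bar D$ in $W$ is a maximal totally singular subspace. By \refp{bw}(ii) and
\refp{classical}(i), we may conjugate so that $E\le\bar D$. Then
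$\bar D\le E^\perp$, so $t$ centralizes $D$. The lines $\QQ v_\omega$ afford
distinct characters of $D$, so $t=\vep_q$ for some function $q$. Since $t$
normalizes $R$, every difference $q(z+c)+q(z)$ is affine. Hence $q$ has degree
at most 2.

Write $f=\vep_\lambda\tau_c$. The conditions $f^2=-1$ and $tf=ft$ say that
$\lambda(z+c)=\lambda(z)+1$ and $q(z+c)=q(z)$. Conjugating by $AGL(d,2)$, we
arrange that $\lambda=z_d$ and $c=(0,\dots,0,1)$. Now $q$ depends only on
$z_1,\dots,z_{d-1}$, and we apply \refp{classical}(ii) to these variables,
which does not change $f$. The three forms give $t$ the traces $2^{d-k}$,
$-2^{d-k}$ and 0. So $q=q_k$ with $2k\le d-1$, and $k\ge1$ since $t\ne1$.
Finally, $E$ is spanned by the images of $\vep_{z_1},\dots,\vep_{z_{2k}}$, so
this $k$ is the defect.
\eop

\end{document}
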